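\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bSpec}{\operatorname{\mathbf{Spec}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\hDR}{\widehat{\mathrm{DR}}{}}
\newcommand{\rd}{\mathrm d}
\newcommand{\de}{\delta}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title{A short proof of the Darboux theorem for\\
shifted symplectic derived schemes}
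\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brav, Bussi and Joyce that a
derived scheme with a symplectic form of degree $k<0$ has minimal local
models in Darboux form, whose differential is generated by a Hamiltonian
of degree $k+1$. The proof gives the full statement and treats all $k<0$
together.

The main tool is the exponential of contraction with the internal
differential, which conjugates the de Rham differential into the total
differential. Used once, it shows that the symplectic form is exact. Used
again, it produces the Hamiltonian and the classical master equation. No
cyclic homology and no comparison theorem for de Rham cohomology is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Shifted symplectic structures were introduced by Pantev, To\"en, Vaqui\'e
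and Vezzosi \cite{PTVV}, who found them on moduli spaces of sheaves on
Calabi--Yau varieties and on Lagrangian intersections. For a derived scheme
and a shift $k<0$, their local structure is given by the Darboux theorem of
Brav, Bussi and Joyce \cite[Th.~5.18]{BBJ}. Near any point the derived
scheme is the spectrum of a cdga, minimal at that point, with coordinates
in which the symplectic form is standard and the differential is the
Hamiltonian vector field of a function $\Phi$ of degree $k+1$.

The purpose of this paper is to give a simpler proof of this result, which
is restated as Theorem \ref{thm:main}. It holds for every $k<0$ and over
every algebraically closed field of characteristic zero. The charts are
minimal and Zariski open, and for $k\equiv2\bmod4$ there is also a stronger
normal form on \'etale charts.

The main difficulty is that a closed 2-form is an infinite series
$\om_2+\om_3+\cdots$, killed by the sum of the internal differential $\rd$
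and the de Rham differential $\de$. It has to be replaced by a single exact
term $\de\phi$. In \cite[\S5.2]{BBJ} this is done by passing to cyclic
homology and quoting theorems of Goodwillie \cite{Good} and Emmanouil
\cite{Emma}. We use instead the identity
\begin{equation}
\rd+\de=e^{\io}\,\de\,e^{-\io},
\label{eq:intro}
\end{equation}
where $\io$ is contraction with the vector field $\rd$. After completing
along the classical truncation, \eqref{eq:intro} applies to infinite
series. It turns the symplectic form into a series each of whose terms is
$\de$-closed, and the Euler vector field integrates all the terms of
negative degree. For $k\le-3$ nothing else is left. For $k=-2$ a function is
left, which must vanish. For $k=-1$ an ordinary closed 1-form is left, and we
integrate it by a direct argument in commutative algebra, Lemma
\ref{lem:prim}.

The rest of the proof also becomes shorter. Equation \eqref{eq:intro} gives
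the Hamiltonian and the master equation before any coordinates are chosen,
so neither has to be followed through changes of variables. The minimal model
is obtained from a free resolution by taking one subalgebra and one quotient,
in place of the induction of \cite[\S4.1]{BBJ}.

There are several other approaches. Bouaziz and Grojnowski \cite{BoGr}
proved a Darboux theorem independently of \cite{BBJ}, using a derived
Frobenius theorem, degeneration to a shifted cotangent bundle, and
nilinvariance of de Rham cohomology. Park \cite{Park} obtains \'etale and
smooth local models for families of stacks from a theory of symplectic
pushforwards, drawing on work of Hartshorne \cite{Hart} and Bhatt
\cite{Bhat} for exactness. Exactness is also treated by To\"en
\cite[Cor.~5.3]{Toen} and by Hennion, Holstein and Robalo \cite{HHR}, where
the case $k=-1$ rests on a result of Deligne. Variants in positive
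characteristic and in complex analytic geometry are due to Fu \cite{Fu} and
Karpov \cite{Karp}. None of these results is used below.

Several of our ingredients are borrowed. Identity \eqref{eq:intro} is known
for finite sums of forms on $Q$-manifolds; see Kotov and Strobl
\cite[\S3]{KoSt}. The Euler vector field is a standard tool in graded
symplectic geometry, as in Roytenberg \cite{Royt} and \cite[\S2.1]{BBJ}, and
Pym and Safronov \cite[\S3.4]{PySa} use it to simplify closed forms on Lie
algebroids. The role of the completion is familiar from
\cite{Bhat,FeTs,Hart}. The ideals in Lemma \ref{lem:prim} are those of the
Zariski--Nagata theorem \cite[\S3.9]{Eise}, \cite{EiHo}. Cancelling pairs of
generators goes back to Sullivan \cite{Sull}, and reading off the
coordinates $y_j$ from $\phi$ by integration by parts is taken from
\cite[\S5.6]{BBJ}. What is new, to our knowledge, is the proof of Theorem
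\ref{thm:exact}, including that of Lemma \ref{lem:prim}.

Section \ref{s2} fixes notation and lists the foundational facts we assume.
We construct minimal models in \S\ref{s3}, prove exactness in \S\ref{s4},
and state and prove the Darboux theorem in \S\ref{s5}.
\medskip

\noindent{\bf Conventions.} The field $\K$ is algebraically closed of
characteristic zero. A cdga is a commutative differential graded
$\K$-algebra in degrees $\le0$, and derived schemes are locally finitely
presented over $\K$. Points need not be closed.

\section{Background material}
\label{s2}

\subsection{Standard form cdgas and cotangent complexes}
\label{s21}

\begin{dfn}
A cdga $(A,\rd)$ is of {\it standard form\/} if $R=A^0$ is a smooth
$\K$-algebra with $\Om^1_R$ free, and $A$ is a free graded commutative
$R$-algebra on finitely many generators of negative degree. Write
$\de:A\to\Om^1_A$ for the universal derivation. Given $p\in\Spec H^0(A)$
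with residue field $\kappa(p)$, put
\[
V(A)=\Om^1_A\otimes_A\kappa(p).
\]
We say that $A$ is {\it minimal at\/} $p$ if the complex $V(A)$ has zero
differential. To {\it localize at\/} $p$ is to invert an element of $R$
which is nonzero at $p$.
\end{dfn}

The differentials of the generators are a basis of $V(A)^{<0}$. Conversely:
\begin{itemize}
\item[(G)] Homogeneous elements of negative degree whose differentials are a
basis of $V(A)^{<0}$ generate $A$ freely over $R$, after localizing at $p$.
\end{itemize}
Indeed, their linear parts form a matrix which is invertible near $p$, and
the nonlinear part of each involves only generators of higher degree. So the
substitution can be inverted degree by degree.

We assume three foundational facts from derived algebraic geometry.
\begin{itemize}
\item[(F1)] If $B$ is a finitely presented cdga, then $H^0(B)$ is a finitely
generated algebra, each $H^i(B)$ is a finite $H^0(B)$-module, and the
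cotangent complex $\bL_B$ is perfect
\cite[Prop.~7.2.4.31, Th.~7.4.3.18]{Luri}. Adjoining generators degree by
degree therefore gives a {\it free model\/} for $B$: an equivalent cdga
which is free as a graded commutative $\K$-algebra, with finitely many
generators in each degree.
\item[(F2)] For free models, standard form cdgas and their localizations,
the K\"ahler differentials represent the cotangent complex.
\item[(F3)] A morphism of cdgas $C\to B$ with $H^0(C)\cong H^0(B)$ and
$\bL_{B/C}\simeq0$ is a quasi-isomorphism \cite[Cor.~7.4.3.4]{Luri}.
\end{itemize}

\subsection{The de Rham algebra and shifted symplectic structures}
\label{s22}

Let $A$ be of standard form, with $R=A^0$. Write
$\Om^{r,i}=(\Lambda^r\Om^1_A)^i$ for the forms of {\it weight\/} $r\ge0$ and
{\it degree\/} $i\le0$. Each $\Om^{r,i}$ is a finite free $R$-module. The
algebra $\Om=\bigoplus_{r,i}\Om^{r,i}$ is generated by the elements
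$a,\de a$ for $a\in A$, and is graded commutative for the parity of $r+i$.
It has anticommuting odd derivations of square zero
\[
\rd:\Om^{r,i}\longrightarrow\Om^{r,i+1},\qquad
\de:\Om^{r,i}\longrightarrow\Om^{r+1,i}.
\]
These signs agree with \cite{BBJ}, where $\de$ is written $\rd_{dR}$. Define
a complex $(\DR,D)$ by
\[
\DR^n=\prod_{r\ge0}\Om^{r,n-r},\qquad D=\rd+\de,
\]
and write $\eta_r$ for the component of weight $r$ of $\eta\in\DR^n$. By
(F2), the definitions of \cite{PTVV} take the following form on $\bSpec A$.

\begin{dfn}
A {\it closed\/ $2$-form of degree\/} $k$ is an element
$\om=\om_2+\om_3+\cdots$ of $\DR^{k+2}$ with $D\om=0$. Two of these are
joined by a path, written $\om\sim\om'$, if
$\om-\om'=D(\eta_2+\eta_3+\cdots)$ for some $\eta_r\in\Om^{r,k+1-r}$. We
call $\om$ a {\it $k$-shifted symplectic form\/} if the map
$\operatorname{Hom}_A(\Om^1_A,A)\to\Om^1_A[k]$ given by $\om_2$ is a
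quasi-isomorphism.
\end{dfn}

Both modules here are finite and semi-free, so such a quasi-isomorphism
remains one after tensoring with $\kappa(p)$. If $A$ is minimal at $p$, a
symplectic form therefore induces an isomorphism of graded vector spaces
\begin{equation}
V(A)^*\overset{\cong}{\longrightarrow}V(A)[k].
\label{eq:nondeg}
\end{equation}

Contraction with $\rd$ and contraction with the Euler vector field are the
even derivation $\io:\Om^{r,i}\to\Om^{r-1,i+1}$ and the odd derivation
$h:\Om^{r,i}\to\Om^{r-1,i}$ with
\[
\io(a)=h(a)=0,\qquad \io(\de a)=\rd a,\qquad h(\de a)=|a|\,a
\]
for $a\in A$ of degree $|a|$. As $\io$ lowers weight, $e^{\pm\io}$ are
mutually inverse operators on the direct sum $\Om$.

\begin{lem}
\label{lem:cartan}
We have $h\de+\de h=i\cdot\mathrm{id}$ on $\Om^{r,i}$, and\/
$e^\io\de=De^\io$ on $\Om$.
\end{lem}

\begin{proof}
Identities between derivations may be checked on $a$ and $\de a$. This gives
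the first formula, and also $\io\de-\de\io=\rd$ and $\io\rd=\rd\io$. Hence
$\io^j\de=\de\io^j+j\,\rd\,\io^{j-1}$. Divide by $j!$ and sum over $j$.
\end{proof}

\section{Minimal local models for derived schemes}
\label{s3}

The first task is to find a minimal chart. The statement is that of
\cite[Th.~4.1]{BBJ}.

\begin{thm}
\label{thm:min}
For any point\/ $x$ of a derived scheme $\bX$ there is a Zariski open
inclusion $\bff:\bSpec A\to\bX$, where $A$ is of standard form and minimal
at a point\/ $p$ with $\bff(p)=x$.
\end{thm}

\begin{proof}
By (F1), choose a free model $B$ for an affine neighbourhood of $x$, and let
$p$ correspond to $x$. Define $V(B)$ as in \S\ref{s21}. As $\bL_B$ is perfect,
there is $n\ge2$ with $H^i(V(B))=0$ for all $i\le-n$. For $-n\le i\le-1$
choose a set $S^i$ of generators of degree $i$ such that the $\de u$ for
$u\in S^i$ are a basis of a complement to $\ker\rd$ in $V(B)^i$. Put
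$S=\bigcup_iS^i$.

Let $C\subseteq B$ be the sub-cdga generated by $S^{-n}$ and all generators
of degree $>-n$. Consider
\begin{equation}
B\longleftarrow C\longrightarrow A:=C/(u,\rd u:u\in S).
\label{eq:zigzag}
\end{equation}
Both maps are isomorphisms on $H^0$, and $V(C)\to V(B)$ is a
quasi-isomorphism by the choice of $n$ and $S^{-n}$. The elements
$\de u,\de\rd u$ for $u\in S$ are linearly independent in $V(C)$. They span
an acyclic subcomplex which contains the image of $\rd$, and the quotient by
it is $V(A)$. So $V(C)\to V(A)$ is a quasi-isomorphism, and $V(A)$ has zero
differential.

By this linear independence, the elements $\rd u$ of degree zero cut out a
subscheme of $\Spec C^0$ which is smooth near $p$. By (G), the remaining
$u,\rd u$ are part of a set of free generators of $C$ over $C^0$ near $p$.
Thus $A$ is of standard form after localizing, and it is minimal at $p$.

The relative cotangent complexes of the maps \eqref{eq:zigzag} are now
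perfect, with zero fibre at $p$. They vanish after localizing again, and
then both maps are quasi-isomorphisms by (F3).
\end{proof}

\section{Closed 2-forms of negative degree}
\label{s4}

The following theorem, proved in \S\ref{s42}, is the main step. Its first
assertion is contained in \cite[Prop.~5.7(a)]{BBJ}. The two equations
\eqref{eq:ham} are coordinate-free versions of Hamilton's equations and the
classical master equation.

\begin{thm}
\label{thm:exact}
Let\/ $A$ be of standard form, and let\/ $\tilde\om$ be a closed\/ $2$-form
of degree $k<0$ on $\bSpec A$. Then $\tilde\om\sim\om$ for a closed\/
$2$-form $\om=\de\phi$ with $\phi\in\Om^{1,k}$. Moreover there is
$\Phi\in A^{k+1}$ with
\begin{equation}
\io\om=\de\Phi,\qquad \io^2\om=0.
\label{eq:ham}
\end{equation}
\end{thm}

\subsection{Primitives on a formal neighbourhood}
\label{s41}

We need one lemma on ordinary differential forms. Part (a) is used only for
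$k=-2$, and part (b) only for $k=-1$.

\begin{lem}
\label{lem:prim}
Let\/ $R$ be a smooth $\K$-algebra, $I\subseteq R$ an ideal, $\hat R$ the
$I$-adic completion, and\/ $\hat\Om^1_R=\Om^1_R\otimes_R\hat R$.
\smallskip

\noindent{\bf(a)} If\/ $f\in I\hat R$ and\/ $\de f=0$, then $f=0$.
\smallskip

\noindent{\bf(b)} If\/ $\alpha\in I\hat\Om^1_R$ and\/ $\de\alpha=0$, then
$\alpha=\de f$ for some $f\in\hat R$.
\end{lem}

\begin{proof}
We may replace $I$ by its radical. For each maximal ideal $\fm\supseteq I$,
let $O_\fm\cong\K[[t_1,\ldots,t_m]]$ be the $\fm$-adic completion of $R$.
It is faithfully flat over $R_\fm$, so:
\begin{itemize}
\item[$(*)$] If $M$ is a finite $R$-module killed by a power of $I$, an
element of $M$ which vanishes in every $M\otimes_RO_\fm$ is zero.
\end{itemize}
In (a), the image of $f$ in $O_\fm$ is a constant lying in the maximal
ideal, so it is zero. Apply $(*)$ to each $R/I^N$. We prove (b) in three
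steps.
\smallskip

\noindent{\bf Step 1: primitives at points.}

\noindent Let $F\in O_\fm$ be the power series without constant term such
that $\de F=\alpha$. We claim that $F\in IO_\fm$.

The completed local rings of a reduced $\K$-algebra of finite type are
reduced \cite[7.8.3]{EGA}, so $IO_\fm$ is radical. If $F\notin IO_\fm$,
choose a prime containing $IO_\fm$ which is maximal among those not
containing $F$. The quotient is a complete local domain of dimension one,
whose normalization is $\K[[\tau]]$. This gives a local homomorphism
$\gamma:O_\fm\to\K[[\tau]]$ which kills $I$ but not $F$. All
$\pd F/\pd t_j$ lie in $IO_\fm$, so $\gamma(F)$ has zero derivative by the
chain rule. It also has zero constant term, a contradiction.
\smallskip

\noindent{\bf Step 2: successive approximation.}

\noindent For any ideal $J$, the map $\de:J\to\Om^1_R/J\Om^1_R$ is
$R$-linear. So we can define ideals $I=I_1\supseteq I_2\supseteq\cdots$ and
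finite $R$-modules $M_n$ by the exact sequences
\begin{equation}
0\longrightarrow I_{n+1}\longrightarrow I_n
\overset{\de}{\longrightarrow}\Om^1_R/I_n\Om^1_R
\longrightarrow M_n\longrightarrow0.
\label{eq:seq}
\end{equation}
By induction $I^n\subseteq I_n$, so $\alpha$ has a class in each $M_n$. After
tensoring with $O_\fm$ the sequence \eqref{eq:seq} stays exact, and its
middle map is differentiation of power series, by the Leibniz rule.

Suppose that $\alpha\in I_n\hat\Om^1_R$. Starting from $F\in I_1O_\fm$ and
using $\de F=\alpha$, the sequences \eqref{eq:seq} show in turn that $F$
lies in $I_2O_\fm,\ldots,I_{n+1}O_\fm$. Hence $\alpha$ vanishes in
$M_{n+1}\otimes_RO_\fm$ for every $\fm$, and so in $M_{n+1}$ by $(*)$. That
is, there is $g_{n+1}\in I_{n+1}$ with
$\alpha-\de g_{n+1}\in I_{n+1}\hat\Om^1_R$.

This difference is again closed, so the argument can be repeated. Beginning
with $n=1$, we obtain $g_n\in I_n$ for all $n\ge2$ with
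\[
\alpha-\de(g_2+\cdots+g_n)\in I_n\hat\Om^1_R.
\]

\noindent{\bf Step 3: convergence.}

\noindent We can take $f=\sum_ng_n$, provided that each $I^N$ contains some
$I_n$. Let $\fp\supseteq I$ be prime, and let $s_1,\ldots,s_c$ be regular
parameters of $R_\fp$. In characteristic zero the $\de s_a$ are part of a
basis of $\Om^1_{R_\fp}$, so there are dual derivations $\pd/\pd s_a$.
Euler's formula gives
\[
n\,g\equiv\sum_as_a\frac{\pd g}{\pd s_a}\mod\fp^{n+1}R_\fp
\qquad\text{for }g\in\fp^nR_\fp.
\]
The derivatives of an element of $I_{n+1}$ lie in $I_nR_\fp$. So by induction
$I_nR_\fp\subseteq\fp^nR_\fp$ for all $n$, and any $\fp$-primary ideal
contains $I_n$ for large $n$. Apply this to the finitely many ideals in a
primary decomposition of $I^N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
\label{s42}

\noindent{\bf Step 1: complete along the classical truncation.}

\noindent Put $R=A^0$ and $I=\rd A^{-1}\subseteq R$. Let
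$\hat\Om^{r,i}=\Om^{r,i}\otimes_R\hat R$ be the $I$-adic completion, and
give $\hDR^n=\prod_r\hat\Om^{r,n-r}$ the product topology. The operators
$\rd,\io,h$ are $R$-linear and $\de(I^{N+1}\Om)\subseteq I^N\Om$, so all
four extend continuously to $\hDR$.

The map $(\DR,D)\to(\hDR,D)$ is a quasi-isomorphism. For the cohomology of
$(\Om^{r,*},\rd)$ is a module over $H^0(A)=R/I$, so it is unchanged by the
flat base change $R\to\hat R$. Thus the cone is $\rd$-acyclic in each
weight. A $D$-cocycle $c$ in the cone is then $Db$, where we solve
$\rd b_r=c_r-\de b_{r-1}$ for $r=0,1,\ldots$ in turn, with $b_{-1}=0$.

The reason for completing is the estimate
\begin{equation}
\io^j(\Om^{r+j,i-j})\subseteq I^{j+i}\,\Om^{r,i}\qquad\text{for }j\ge-i.
\label{eq:est}
\end{equation}
To see this, note that each term of $\io^j(a_0\,\de a_1\cdots\de a_{r+j})$
has $j$ factors $\rd a_l$. The term has degree $i$, so at most $-i$ of these
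have negative degree, and the others lie in $I$. By \eqref{eq:est}, the series
\[
(e^{\pm\io}\eta)_r=\sum_{j\ge0}\frac{(\pm\io)^j}{j!}\,\eta_{r+j}
\]
converge, and define continuous operators on $\hDR$. Finite sums of
uncompleted forms are dense in $\hDR$. So these operators are mutually
inverse, and Lemma \ref{lem:cartan} remains true after completion.
\smallskip

\noindent{\bf Step 2: show that $\tilde\om$ is $D$-exact.}

\noindent Put $\sigma=e^{-\io}\tilde\om$. Then $\de\sigma=0$ by Lemma
\ref{lem:cartan}, so each component $\sigma_r\in\hat\Om^{r,k+2-r}$ is
$\de$-closed. If $k+2-r<0$, the same lemma gives
\[
\sigma_r=\de\Bigl(\frac{h\sigma_r}{k+2-r}\Bigr).
\]
The only other component is $\sigma_{k+2}$, of degree zero, which occurs for
$k=-2$ and $k=-1$. As $\tilde\om$ has no terms of weight $0$ or $1$,
\eqref{eq:est} shows that it lies in $I\hat R$ or $I\hat\Om^1_R$
respectively. By Lemma \ref{lem:prim} it is zero or $\de$-exact.

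Hence $\sigma=\de\beta$ for some $\beta\in\hDR^{k+1}$, and
$\tilde\om=D(e^\io\beta)$. By Step 1, $\tilde\om=D\theta$ for some
$\theta\in\DR^{k+1}$.
\smallskip

\noindent{\bf Step 3: define $\phi$ and $\Phi$.}

\noindent Set $\phi=\theta_1$ and
\[
\om:=\tilde\om-D(\theta_2+\theta_3+\cdots)=D(\theta_0+\phi).
\]
Then $\om\sim\tilde\om$. The first expression for $\om$ has weights $\ge2$
and the second has weights $\le2$, so $\om=\de\phi$. Applying $e^{-\io}$
once more gives
\[
\om-\io\om+\tfrac12\io^2\om=\de\,e^{-\io}(\theta_0+\phi)
=\de\phi-\de(\io\phi-\theta_0).
\]
The components of weights $1$ and $0$ are \eqref{eq:ham}, with
$\Phi=\io\phi-\theta_0$. \qed

\begin{ex}
Here is why Lemma \ref{lem:prim}(b) has to appear. Let
$\alpha=\sum_ja_j\,\de x_j$ be a closed 1-form on $\Spec R$, in \'etale
coordinates $x_j$. Put $A=R[y_1,\ldots,y_m]$ with $|y_j|=-1$ and
$\rd y_j=a_j$. Then $\om=\sum_j\de x_j\,\de y_j$ is $-1$-shifted symplectic
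and $e^{-\io}\om=\om-\alpha$. So $\om$ is $D$-exact precisely when $\alpha$
has a primitive on the formal neighbourhood of its zero locus.
\end{ex}

\section{The Darboux theorem}
\label{s5}

\subsection{Darboux forms and the main theorem}
\label{s51}

We describe the local models of \cite[\S5.3]{BBJ} in one definition. Partial
derivatives with respect to a system of coordinates $u$ are defined by
$\de f=\sum_u\de u\cdot\pd f/\pd u$.

\begin{dfn}
\label{dfn:darboux}
Let $A$ be of standard form, and $\om$ a $k$-shifted symplectic form on
$\bSpec A$ with $k<0$. The pair $A,\om$ is in {\it Darboux form\/} if there
are homogeneous elements $x_j,y_j,z_a\in A$, units $q_a\in A^0$, and a
{\it Hamiltonian\/} $\Phi\in A^{k+1}$ with the following properties.
\begin{itemize}
\item[(a)] The degrees satisfy $k/2\le|x_j|\le0$, $|y_j|=k-|x_j|$ and
$|z_a|=k/2$. If $k\equiv2\bmod4$ then all $|x_j|>k/2$, and otherwise there
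are no $z_a$. The $x_j$ of degree zero are \'etale coordinates on
$\Spec A^0$. The other $x_j$, with the $y_j$ and $z_a$, generate $A$ freely
over $A^0$.
\item[(b)] The form $\om$ has only a component of weight 2, and
\[
\om=\sum_j\de x_j\,\de y_j+\sum_a\de(q_az_a)\,\de z_a.
\]
\item[(c)] With $\epsilon_j=(-1)^{(|x_j|+1)(|y_j|+1)}$, the differential is
given by
\begin{gather*}
\rd x_j=\epsilon_j\frac{\pd\Phi}{\pd y_j},\qquad
\rd z_a=\frac1{2q_a}\frac{\pd\Phi}{\pd z_a},\\
\rd y_j=\frac{\pd\Phi}{\pd x_j}-\sum_a\frac{z_a}{2q_a}\,
\frac{\pd q_a}{\pd x_j}\,\frac{\pd\Phi}{\pd z_a}.
\end{gather*}
\item[(d)] The {\it classical master equation\/} holds:
\[
\sum_j\frac{\pd\Phi}{\pd x_j}\,\frac{\pd\Phi}{\pd y_j}
+\sum_a\frac1{4q_a}\Bigl(\frac{\pd\Phi}{\pd z_a}\Bigr)^2=0.
\]
\end{itemize}
For $k\equiv2\bmod4$ this is also called {\it weak Darboux form}, and it is
called {\it strong Darboux form\/} if every $q_a=1$.
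\end{dfn}

\begin{rem}
\label{rem:compare}
We have $\epsilon_j=1$ for odd $k$, and $\epsilon_j=(-1)^{|x_j|+1}$ for even
$k$. For degree reasons $\pd\Phi/\pd y_j=0$ if $|x_j|=0$, and
$\pd q_a/\pd x_j=0$ if $|x_j|<0$. Sorting the variables by degree thus
recovers exactly \cite[Ex.~5.8]{BBJ} for odd $k$, \cite[Ex.~5.9]{BBJ} for
$k\equiv0\bmod4$, and the strong and weak forms
\cite[Ex.s~5.10, 5.12]{BBJ} for $k\equiv2\bmod4$.
\end{rem}

\begin{thm}[Brav, Bussi and Joyce {\cite[Th.~5.18]{BBJ}}]
\label{thm:main}
Let\/ $\tilde\om$ be a $k$-shifted symplectic form on a derived scheme
$\bX$, where $k<0$, and let\/ $x\in\bX$.
\begin{itemize}
\item[{\bf(i)}] There are $A,\om$ in Darboux form, with $A$ minimal at a
point\/ $p$, and a Zariski open inclusion $\bff:\bSpec A\to\bX$ with
$\bff(p)=x$ and\/ $\bff^*(\tilde\om)\sim\om$.
\item[{\bf(ii)}] If\/ $k\equiv2\bmod4$, the same holds with $\bff$ \'etale
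and\/ $A,\om$ in strong Darboux form.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
\label{s52}

Choose $A,p,\bff$ by Theorem \ref{thm:min}, and put $R=A^0$. Theorem
\ref{thm:exact} gives $\om=\de\phi\sim\bff^*(\tilde\om)$, which is again
symplectic, and $\Phi$ satisfying \eqref{eq:ham}. All of this is preserved
by localizing at $p$, and by \'etale extension of $R$ with a choice of point
over $p$. It only remains to choose coordinates.
\smallskip

\noindent{\bf Step 1: integrate by parts.}

\noindent After localizing, choose \'etale coordinates on $\Spec R$. Write
$x_j$ for these together with the generators of $A$ of degree $>k/2$. Write
$z_a$ for the generators of degree $k/2$, if there are any, and $w_l$ for
those of degree $<k/2$. Let $\equiv$ denote equality of 1-forms modulo
$\de A+\sum_jA\,\de x_j$.

A monomial of degree $k$ which involves some $w_l$ can involve no further
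$w$ or $z$. If it involves two $z$'s, then its other factors have degree
zero. So each monomial of $\phi$ which contains no $\de x_j$ is of one of the
forms
\[
b\,\de w_l,\qquad b\,\de z_a,\qquad g\,z_a\,\de z_{a'},
\]
where $g\in R$ and $b$ lies in the $R$-subalgebra generated by the $x_j$.
Expanding $\de(bw_l)$, $\de(bz_a)$ and $\de(gz_az_{a'})$ shows that the
first two are $\equiv0$, and that
$g\,z_{a'}\de z_a\equiv-(-1)^{k/2}g\,z_a\de z_{a'}$. Hence
\begin{equation}
\phi\equiv\sum_{a,a'}g_{aa'}\,z_a\,\de z_{a'},
\label{eq:phi}
\end{equation}
where the matrix $(g_{aa'})$ over $R$ is symmetric if $k/2$ is odd,
antisymmetric if $k/2$ is even, and empty if $k$ is odd.

The two sides of \eqref{eq:phi} differ by an exact form plus a sum
$\sum_j\epsilon_jy_j\,\de x_j$, with $y_j\in A^{k-|x_j|}$. Applying $\de$
gives
\begin{equation}
\om=\sum_j\de x_j\,\de y_j+\sum_{a,a'}\de(g_{aa'}z_a)\,\de z_{a'}.
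\label{eq:om}
\end{equation}
The image of $\om$ in $\Lambda^2V(A)$ is
$\sum\de x_j\,\de y_j+\sum g_{aa'}(p)\,\de z_a\,\de z_{a'}$. By
\eqref{eq:nondeg}, the matrix $(g_{aa'}(p))$ is invertible, and the
$\de y_j$ are a basis of $V(A)^{<k/2}$. So by (G), after localizing we may
use the $y_j$ as generators in place of the $w_l$.
\smallskip

\noindent{\bf Step 2: normalize the middle degree.}

\noindent An invertible $R$-linear change of the $z_a$ transforms
$(g_{aa'})$ in \eqref{eq:phi} as a bilinear form, since
$\de R\subseteq\sum_jR\,\de x_j$. Over the local ring $R_p$, in which $2$ is
invertible, a nondegenerate antisymmetric form has a symplectic basis, and a
nondegenerate symmetric form has an orthogonal basis. After localizing, we
can therefore arrange the following.
\begin{itemize}
\item If $k\equiv0\bmod4$, the last sum in \eqref{eq:om} is
$\sum_{a=1}^n\de z_a\,\de z_{n+a}$, where $2n$ is the number of $z_a$.
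\item If $k\equiv2\bmod4$, the matrix $(g_{aa'})$ is diagonal, with unit
entries $q_a$. For part (ii) we also adjoin square roots of the $q_a$ to
$R$, which is a finite \'etale extension, and rescale the $z_a$ to make
$q_a=1$.
\end{itemize}
Choose the $y_j$ as in Step 1 for these new $z_a$. If $k\equiv0\bmod4$,
rename each pair $z_a,z_{n+a}$ as a further pair $x_j,y_j$. Now Definition
\ref{dfn:darboux}(a),(b) hold.
\smallskip

\noindent{\bf Step 3: read off the differential.}

\noindent Apply the derivation $\io$ to the formula in Definition
\ref{dfn:darboux}(b). Since $\io(\de q_a)=\rd q_a=0$ and each $\de z_a$ is
even, \eqref{eq:ham} becomes
\begin{align*}
\de\Phi&=\sum_j\bigl(\de x_j\,\rd y_j+\epsilon_j\,\de y_j\,\rd x_j\bigr)
+\sum_a\bigl(\de q_a\,z_a\,\rd z_a+2q_a\,\de z_a\,\rd z_a\bigr),\\
0&=\sum_j\epsilon_j\,\rd y_j\,\rd x_j+\sum_aq_a(\rd z_a)^2.
\end{align*}
Comparing coefficients of $\de y_j$, $\de z_a$ and $\de x_j$ in the first
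equation gives (c). Substituting (c) into the second gives (d), because
$\frac{\pd q_a}{\pd x_j}\frac{\pd\Phi}{\pd y_j}=0$ by Remark
\ref{rem:compare}. This proves both parts of Theorem \ref{thm:main}. \qed

\end{document}
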